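\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\M}{\mathrm{Mod}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Trisection genus and simplified trisection genus]{Trisection genus does not bound simplified trisection genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed, oriented $4$--manifold admits a trisection, and even a simplified one. We show that the cost of simplifying cannot be bounded: there are aspherical $4$--manifolds that all admit genus--$16$ trisections, but whose simplified trisection genera tend to infinity. This answers a question of Baykur and Saeki. The obstruction is the size of a mod $2$ homology class, which we control for broken Lefschetz fibrations using the geometry of curve complexes.
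\end{abstract}

\maketitle

\section{Introduction}

A generic map to a surface presents a $4$--manifold as a two-parameter family of surfaces, and it is natural to want this family to be as simple as possible. The trisections of Gay and Kirby \cite{GK} come from maps whose fold curves may cross each other any number of times. Baykur and Saeki \cite{BS,BS2} proved that every closed, oriented $4$--manifold also admits a \emph{simplified} trisection, with no crossings at all. Their algorithm can raise the genus, and they asked whether an increase is ever forced by the manifold itself. The usual lower bounds, which come from the Euler characteristic and the rank of the fundamental group, hold for all trisections and so cannot decide this.

We prove that an increase is sometimes forced, and that no function of the trisection genus bounds it. Our examples are bundles over the circle with one fixed Seifert fibered $3$--manifold as fiber. They all have trisections of genus $16$, while their simplified trisection genera tend to infinity.

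The obstruction is the surface dual to $a^2$, for a class $a\in H^1(X;\Z_2)$. We show that when $X$ has a simplified trisection of bounded genus, this surface is homologous in $K(\pi_1X,1)$ to a cycle with boundedly many triangles, however complicated the vanishing cycles are. To see this, we cut the fibers of an associated broken Lefschetz fibration along more and more curves, in a two-parameter version of the hierarchies of Masur and Minsky \cite{MM2}. In the end all the unbounded topology lies in regions fibered by circles or tori, where $a^2$ is easy to control.

\section{Two genera and a homology class}

Throughout, $X$ is a closed, connected, oriented, smooth $4$--manifold. Homology and cohomology have $\Z_2$ coefficients unless we say otherwise.

\subsection*{Trisections}
A \emph{$(g,k)$--trisection} divides $X$ into three copies of $\natural^k S^1\times D^3$ that meet pairwise in genus--$g$ handlebodies with a common boundary. It is induced by a generic map $X\to D^2$ with a definite fold over $\partial D^2$. The trisection is \emph{simplified} if the indefinite singular image of this map consists of $g$ disjoint, embedded, concentric circles, of which the innermost $g-k$ have three cusps each and the others have none. Let $g(X)$ and $g_s(X)$ be the smallest genus of a trisection and of a simplified trisection of $X$.

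Clearly $g(X)\le g_s(X)$. Equality holds when $g(X)\le 2$, by \cite{MZ} and \cite{BS}, and for all the examples of genus at most four discussed in \cite{BS}. Hayano \cite{Hayano} showed that Meier's trisections of spun $4$--manifolds are simplified. The closing question of \cite{BS} is whether $g(X)<g_s(X)$ can occur.

\subsection*{Simplified broken Lefschetz fibrations}
A \emph{simplified broken Lefschetz fibration} of genus $h$ is a map $X\to S^2$ of one of two kinds. It is either a genus--$h$ Lefschetz fibration, or it consists of a genus--$h$ Lefschetz fibration over one disk, a trivial genus--$(h-1)$ bundle over another, and between them one circle of indefinite folds with embedded image. Along that circle a non-separating curve of the fiber is pinched. Each fiber contains at most one critical point.

Broken Lefschetz fibrations go back to \cite{ADK}, and the simplified ones to \cite{Baykur}. The only fact about simplified trisections that enters our obstruction is the following half of the correspondence theorem of \cite{BS}.

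\begin{thm}[Baykur--Saeki]\label{corr}
If $X$ has a simplified $(g,k)$--trisection, then it has a simplified broken Lefschetz fibration of genus $g+3$ with $5g-3k+8$ Lefschetz critical points.
\end{thm}

\subsection*{The gap}
For a class $\omega$ in the second homology of a space, let $|\omega|$ be the smallest number of singular triangles in a cycle representing $\omega$. This number does not increase under continuous maps. Let $u\colon X\to K(\pi_1X,1)$ be the classifying map, and set
\[ \kappa(X)=\max_{a\in H^1(X)}\ \bigl|\,u_*([X]\cap a^2)\,\bigr| . \]
Note that $\kappa(X)$ depends only on $\pi_1X$ and the class $u_*[X]$. Our two results are:

\begin{thm}[Obstruction]\label{obstruction}
There is a non-decreasing function $\Phi$ with the following property. If $X$ has a simplified broken Lefschetz fibration of genus $h\ge3$ with $m$ Lefschetz critical points, then $\kappa(X)\le\Phi(h+m)$. In particular, every $X$ satisfies
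\[ \kappa(X)\le \Phi\bigl(6\,g_s(X)+11\bigr). \]
\end{thm}

\begin{thm}[Gap]\label{gap}
There are closed, oriented, aspherical $4$--manifolds $X_1,X_2,\ldots$ such that each $X_n$ has a $(16,6)$--trisection and $g_s(X_n)\to\infty$. Moreover, for every $g\ge16$, the simplified trisection genus is unbounded on the $4$--manifolds that have a genus--$g$ trisection.
\end{thm}

The last inequality in Theorem~\ref{obstruction} follows from the first and Theorem~\ref{corr}. The next two sections develop the tools for the first, which is proved in Section~\ref{sec:proof}. The examples are in Section~\ref{sec:examples}, which can be read independently.

\section{Labeling surfaces by curves}\label{sec:label}

\subsection*{Curve graphs}
Let $Y$ be a compact, connected, oriented surface with $\chi(Y)<0$. If $Y$ has genus $h$ and $b$ boundary circles, its \emph{complexity} is $\xi=3h-3+b$. A \emph{curve} is an isotopy class of essential, non-peripheral, simple loops, and a \emph{multicurve} is a set of disjoint curves. In the mapping class group $\M(Y)$, neither maps nor isotopies are required to fix the boundary. Let $\G$ be the curve graph of $Y$ if $\xi\ge2$, and the Farey graph if $\xi=1$. Write $d$ for its metric and $i$ for geometric intersection number. We use four known facts, whose constants depend only on $Y$ and the stated parameters.

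\begin{enumerate}
\item[(C1)] $\G$ is connected and $\delta$--hyperbolic \cite{MM1}. The action of $\M(Y)$ is acylindrical: for each $\varepsilon$ there are $L,N$ such that, if $d(x,y)\ge L$, then at most $N$ mapping classes move both $x$ and $y$ by at most $\varepsilon$ \cite{Bow08}. For the Farey graph both statements are classical.
\item[(C2)] If $\xi\ge3$, each edge loop in the curve complex extends to a simplicial map of a triangulated disk, with the number of triangles bounded linearly in the length of the loop \cite[Theorem 4.1]{Webb}.
\item[(C3)] Let $\xi\ge2$. Disjoint curves have boundedly close projections to any subsurface that they both cut \cite{MM2}. The number $i(\alpha,\beta)$ is bounded in terms of the largest distance between the projections of $\alpha$ and $\beta$ to an essential subsurface, $Y$ and annuli included \cite{CR,Watanabe}.
\item[(C4)] Let $\xi\ge2$. If $i(\alpha,\beta)>0$ and $i(\gamma,\alpha)\,i(\gamma,\beta)\le r\,i(\alpha,\beta)$, then the distance from $\gamma$ to a geodesic joining $\alpha$ and $\beta$ is bounded in terms of $r$ \cite{Bow06}.
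\end{enumerate}

\subsection*{Labeled bundles}
Consider an oriented $Y$--bundle over a compact, connected, oriented surface $Q$. A \emph{labeling} of a cell structure on $Q$ assigns to each vertex a curve in the fiber over it. We compare the labels of one cell by trivializing the bundle over that cell. The \emph{length} of an edge is the distance between its labels, and an edge is \emph{short} if its length is at most one.

\begin{prop}\label{label}
Suppose that $\xi\ge1$, and that $\partial Q$ is non-empty and divided into at most $\ell$ labeled short edges. Then there are disjoint annuli $V_1,\ldots,V_p$ in the interior of $Q$, and a labeled cell structure on the complement of their interiors which extends the given one, such that:
\begin{enumerate}
\item[(i)] the number of cells is bounded, all edges are short, and the labels of any one cell have bounded intersection numbers;
\item[(ii)] the monodromy around each $V_j$ has finite order, and the labeled bundle over each circle of $\partial V_j$ is isomorphic to one in a finite list.
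\end{enumerate}
The bounds and the list depend only on $\ell$ and the topological types of $Y$ and $Q$.
\end{prop}

This is a relative of the finiteness theorems of Bowditch \cite{Bow09} and Dahmani--Fujiwara \cite{DF}, which assume that the monodromy is purely pseudo-Anosov. Step 1 below is in the spirit of Ol'shanskii's diagrams on surfaces \cite{Ols}, and Step 3 follows the flat metric arguments of Bowditch \cite{Bow06} and Tang \cite{Tang}.

\begin{proof}
\emph{Step 1: a minimal triangulation.} By hyperbolicity there are constants $C$ and $D$ such that any labeled circle with $q$ edges of length at most $D$ bounds a labeled triangulated disk with at most $Cq$ triangles, again with edges of length at most $D$. Here triangulations need not be simplicial. In particular, the labeling of $\partial Q$ extends to a labeled triangulation of $Q$ with edges of length at most $D$. Choose one with the fewest triangles.

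Let $b$ be an upper bound for $1-\chi(Q')$ and for the number of boundary circles of $Q'$, over all connected $\pi_1$--injective subsurfaces $Q'\subset Q$. Set $s=\max\{\ell,24Cb\}$. Cut $Q$ along a maximal collection of disjoint, non-contractible, simple edge cycles in its interior, each with at most $s$ edges. Let $Q'$ be one of the resulting components, and $t$ its number of triangles. We claim that $t$ is bounded.

Define the depth of a vertex of $Q'$ as the number of edges needed to reach $\partial Q'$. For some $r$ with $1\le r\le 3t/s+1$, at most $s$ vertices have depth $r$. By maximality of the collection, every edge cycle whose vertices all have depth $r$ is contractible. Extend the depth linearly over triangles. Each circle in the level set $r-\frac12$ is homotopic to such a cycle, so it bounds a disk. Every point of smaller depth can be joined to $\partial Q'$ without crossing the level set, so these disks are exactly the components of its deeper side. Therefore the edges between vertices of depth less than $r$ cut $Q'$ into disks.

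Join these vertices to $\partial Q'$ by a forest of shortest paths. After collapsing the forest, we can select $1-\chi(Q')$ of the remaining edges that cut $Q'$ into a single disk. Each selected edge gives a path of fewer than $2r$ edges in $Q'$. Cutting along these paths produces a disk with at most $bs+4br$ boundary edges. Since we could refill this disk, minimality gives
\[ t\le C(bs+4br)\le Cb(s+4)+\frac{12Cb}{s}\,t\le Cb(s+4)+\frac t2 , \]
which proves the claim.

Only boundedly many components $Q'$ are not annuli. Merging adjacent annuli, we obtain boundedly many annuli, each with at most $s$ edges on either boundary circle, whose complement has boundedly many triangles.

\smallskip
\emph{Step 2: the annuli.} Take one of these annuli, with monodromy $\psi$, and take a label from each of its ends. Transporting them to one fiber along an arc gives curves $c_1,c_2$ with $d(c_i,\psi c_i)\le sD$. Choose the arc to minimize $d_0=d(c_1,c_2)$, so that $d(c_1,\psi^jc_2)\ge d_0$ for all $j\in\Z$. Take $L,N$ from (C1) for $\varepsilon=4\delta$, and put $E=NsD+2\delta+1$.

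If $d_0\le L+2E$, cut the annulus along the arc and refill the resulting disk with boundedly many triangles.

If $d_0>L+2E$, we show that $\psi$ has finite order. Let $x(v)$, for $0\le v\le d_0$, be a geodesic from $c_1$ to $c_2$. For $0\le j\le N$, the map $\psi^j$ moves both of its ends by at most $NsD$. So for $E\le v\le d_0-E$, the point $\psi^jx(v)$ is within $2\delta$ of some $x(v')$. Then
\begin{align*}
d_0&\le d(c_1,\psi^jc_2)\le v'+2\delta+(d_0-v),\\
d_0&\le d(\psi^jc_1,c_2)\le v+2\delta+(d_0-v').
\end{align*}
Hence $|v-v'|\le2\delta$, and $\psi^j$ moves $x(v)$ by at most $4\delta$. By (C1), two of the $N+1$ powers $\psi^j$ coincide.

\smallskip
\emph{Step 3: the ends of the remaining annuli.} Let $\psi$ have finite order, which is bounded in terms of $Y$, and let $c$ be $c_1$ or $c_2$. The $\psi$--orbit of $c$ then has bounded diameter. We find a curve $\gamma$ such that $d(c,\gamma)$ and all $i(\gamma,\psi^j\gamma)$ are bounded.

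If $\xi=1$, then $\psi$ either acts trivially on $\G$, and we take $\gamma=c$, or it rotates about an edge or a triangle of the Farey tessellation. In the second case a geodesic from $c$ to $\psi c$ contains a vertex of that edge or triangle, which we take as $\gamma$.

If $\xi\ge2$, replace the boundary circles by punctures, realize $\psi$ as a hyperbolic isometry, and realize the orbit of $c$ by geodesics. If the orbit does not fill $Y$, let $\gamma$ be an essential boundary curve of the subsurface that it fills. Otherwise let $I$ be the largest intersection number within the orbit. Give $Y$ the dual flat structure, with a regular $2k$--gon of side length one at each point where $k$ geodesics cross. This structure is $\psi$--invariant, its area is $O(I)$, and each $\psi^jc$ is the core of a flat cylinder of width one. Like every Riemann surface of this type, it has a curve $\gamma$ of bounded extremal length. The flat length of $\gamma$ is $O(\sqrt I)$, so $i(\gamma,\psi^jc)=O(\sqrt I)$ for all $j$. Now (C4), applied to a pair in the orbit realizing $I$, bounds $d(c,\gamma)$. The curves $\psi^j\gamma$ all have the same extremal length, and this length bounds their intersection numbers.

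The union of the geodesics $\psi^j\gamma$ is a $\psi$--invariant graph of bounded size. So there are finitely many such pairs $(\psi,\gamma)$ up to conjugacy. Fix a path from $\gamma$ to $\psi\gamma$ for each of them; this gives the finite list of labeled circles in (ii). Place the appropriate circle near each end of the annulus, and let $V_j$ be the region between the two. The two end regions can be refilled with boundedly many triangles, as in Step 2.

\smallskip
\emph{Step 4: the cells.} The complement of the $V_j$ now has a labeled cell structure of bounded size, with edges of bounded length. Subdivide the edges along geodesics to make them short. It remains to subdivide each $2$--cell, whose boundary is a loop of bounded length in $\G$. For $\xi\ge3$ this is (C2).

For $\xi\le2$, cut the cell along shortcuts until each boundary loop, ignoring edges of length zero, is a point, an edge traversed twice, or an isometrically embedded cycle. In the Farey graph such a cycle is a triangle, and we are done.

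When $\xi=2$, the graph $\G$ has no cycles of length three or four, since two distinct neighbors of a curve intersect and determine that curve. Let $Y'$ be a proper essential subsurface, and $z$ a curve in its boundary. The curves that miss $Y'$ are $z$ alone or, if $Y'$ is an annulus, $z$ and its neighbors. An isometric cycle through $z$ contains only the two neighbors of $z$ next to it on the cycle. An isometric cycle not through $z$ contains at most one neighbor of $z$, since two would create a cycle of length three or four. In every case, the vertices of the cycle that cut $Y'$ form a path of bounded length. By (C3) their projections to $Y'$ are boundedly close, and hence the vertices of the cycle have bounded intersection numbers.
\end{proof}

\section{Systems of surfaces and the cutting move}

We want to cut the fibers of a bundle along the labels from Proposition~\ref{label}, and then repeat with the smaller fibers. Because of the folds, null-homotopic curves have to be capped off as they appear. This section sets up a class of families that is closed under both operations.

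\subsection*{Cutting and capping}
Fix an aspherical complex $B$. Each surface $Y$ is as in Section~\ref{sec:label}, and now comes with a homotopy class of maps to $B$. A loop is \emph{null} if it is null-homotopic in $B$. We require that no boundary circle of $Y$ is null.

Given a multicurve $\sigma$, cut $Y$ along $\sigma$ and cap the null boundary circles with disks. The components of the result are spheres, tori, annuli, and surfaces with $\chi<0$. The last are the \emph{parts} of $(Y,\sigma)$. If $\sigma\neq\emptyset$, they have smaller complexity than $Y$.

Let $Y/\sigma$ be obtained from $Y$ by attaching a disk along each null curve of $\sigma$, and then a $3$--ball along each of the spheres above. It is homotopy equivalent to a wedge of circles and closed orientable surfaces of positive genus, and its fundamental group is non-abelian because $\chi(Y)<0$. In such a group, non-abelian subgroups have trivial centralizer. Each non-trivial abelian subgroup lies in a unique maximal abelian subgroup, which is malnormal and isomorphic to $\Z$ or $\Z^2$.

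Let $\sigma\subset\sigma'$, and let $Y'$ be a part of $(Y,\sigma)$. The curves of $\sigma'$ that lie in $Y'$ give a multicurve there, once we discard those that have become inessential, peripheral or redundant. We denote it by $\sigma'$ too. The parts of the pairs $(Y',\sigma')$, as $Y'$ varies, are exactly the parts of $(Y,\sigma')$. There are natural maps $Y/\sigma\to Y/\sigma'\leftarrow Y'/\sigma'$, the first surjective and the second injective on $\pi_1$.

\subsection*{Systems}
A \emph{diagram} $P$ consists of a finite regular $2$--complex, called its base, a fiber $F_\tau$ of the form $Y/\sigma$ for each cell $\tau$, and a map $F_{\tau'}\to F_\tau$ whenever $\tau\subset\partial\tau'$. These maps must commute up to homotopy and have non-abelian image on $\pi_1$. Since the fibers are aspherical and these images have trivial centralizer, the relevant components of the mapping spaces are contractible. So the products $\tau\times F_\tau$ can be glued to a space $|P|$ over the base, uniquely up to fiberwise homotopy equivalence. Maps of diagrams are realized in the same way.

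Here is our local model. Take an oriented $Y$--bundle over an oriented surface $Q$, with a map to $B$. The curves in its fibers form a covering space of $Q$. A \emph{cutting} is a compact subsurface $R$ of this covering space, whose frontier projects to generically immersed curves, and whose fiber $R_q$ over each $q\in Q$ is a multicurve. Choose a cell structure on $Q$ that contains the immersed curves. Over an open cell $\tau$, let $\sigma_\tau$ be the multicurve $R_q$, and let $\sigma^\circ_\tau\subset\sigma_\tau$ consist of the curves not on the frontier of $R$. The diagram $P(Q,R)$ has one copy of $\tau$ for each part $Y'$ of $(Y,\sigma_\tau^\circ)$, with fiber $Y'/\sigma_\tau$. If $\tau\subset\partial\tau'$, then
\[ \sigma^\circ_\tau\subset\sigma^\circ_{\tau'}\subset\sigma_{\tau'}\subset\sigma_\tau , \]
and the natural maps above give the incidences and the maps between fibers.

A \emph{system} is a diagram $P$ with a map $|P|\to B$, which near each point is isomorphic to some $P(Q,R)$ over an interior point of $Q$. The pair $(Y,\sigma)$ describing each fiber, and the identifications of parts, belong to the data.

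A $1$--cell of a system is a \emph{wall} if its multicurve is non-empty. That multicurve is then a single curve $c$, the \emph{label} of the wall. A wall meets one $2$--cell with fiber $Y$, for which we call it an \emph{inner edge}. It also meets one $2$--cell for each part of $(Y,c)$, for which we call it an \emph{outer edge}. Any other $1$--cell joins two $2$--cells with the same fiber.

Gluing the $2$--cells along these other $1$--cells gives compact, connected, oriented surfaces with corners, the \emph{pieces} of $P$. Each piece carries a surface bundle, which we use as the model for $|P|$ over its interior. The complexity of a piece is that of its fiber. The outer edges of a piece are inner edges of pieces of higher complexity. Where two inner edges of a piece meet, their labels are equal or disjoint.

\subsection*{Closings}
A system forgets the annuli and tori produced by cutting, and it forgets how boundary circles were glued. We record this information separately.

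Call a maximal abelian subgroup of $\pi_1(Y/\sigma)$ \emph{marked} if, up to conjugacy, it contains one of the following: a boundary circle of $Y$, a non-null curve of $\sigma$, or the image of a torus obtained by cutting and capping along a subset of $\sigma$. All of these are non-trivial in $\pi_1(Y/\sigma)$. Let $A(Y/\sigma)$ be the disjoint union of the covering spaces given by the conjugacy classes of marked subgroups. Up to homotopy it is a finite union of circles and tori. The natural maps send each marked subgroup non-trivially into a marked subgroup, and by malnormality they lift uniquely to these covering spaces. Thus the spaces $A(F_\tau)$ assemble to a space $A(P)$ with a map to $|P|$. We regard this map as an inclusion, by means of its mapping cylinder.

We have $H_q(F_\tau,A(F_\tau))=0$ for $q\ge3$, because the marked tori are distinct wedge summands of $F_\tau$. Filtering by the skeleta of the base therefore identifies $H_4(|P|,A(P))$ with the group of cellular $2$--cycles with coefficients in $H_2(F_\tau,A(F_\tau))$. In particular,
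\begin{equation}\label{top}
H_4(|P|,A(P))\ \subset\ \bigoplus_{\dim\tau=2}H_2(F_\tau,A(F_\tau)).
\end{equation}
This holds for any diagram built from the natural maps. The annuli and tori from cutting and capping lift to $A(Y/\sigma)$, so
\begin{equation}\label{parts}
[Y]=\sum_{\text{parts }Y'}[Y']\quad\text{in } H_2\bigl(Y/\sigma,A(Y/\sigma)\bigr).
\end{equation}
Hence the fundamental classes of the fibers over the $2$--cells of a system form a cycle. We denote it by $[P]\in H_4(|P|,A(P))$.

Fix a class $\alpha\in H_4(B)$. A \emph{closing} of $P$ consists of a polyhedron $Z\supset A(P)$, an extension of the map $|P|\to B$ to
\[ W=|P|\cup_{A(P)}Z , \]
and a class $w\in H_4(W)$ that maps to $\alpha\in H_4(B)$ and to $[P]\in H_4(W,Z)$.

\subsection*{The cutting move}
Let $Q$ be a piece of $P$. Remove a thin neighborhood of its outer edges, and enlarge what is left by a thin collar across its inner edges. Call the result $Q^+$. By the local model, the corresponding portion of $P$ is $P(Q^+,R)$, where $R$ consists of the labels of the inner edges, placed over their collars. Let $R'\supset R$ be a cutting that agrees with $R$ near $\partial Q^+$. The \emph{cutting move} replaces $P(Q^+,R)$ by $P(Q^+,R')$, producing a diagram $P'$.

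To compare $P$ and $P'$, use a cell structure on $Q^+$ adapted to both cuttings. Let $P^+$ be the diagram in which the cells over each cell $\tau$ of $Q^+$ are replaced by the single cell $\tau$, with fiber $Y/R'_q$ for $q\in\tau$. There are natural maps $P\to P^+\leftarrow P'$.

\begin{lem}\label{move}
If $Z$ is a closing of $P$, then $P'$ is a system with a closing $Z'$ for the same class $\alpha$. Here $Z'$ is the union of $Z$ and the two mapping cylinders of $A(P)\to A(P^+)\leftarrow A(P')$.
\end{lem}

\begin{proof}
If $R'=R$, then $|P|\to|P^+|$ is a homotopy equivalence, as one sees by retracting the collar onto the inner edges. Enlarging $R$ to $R'$ changes the fundamental group only by killing null curves in fibers. Since $B$ is aspherical, the map $|P|\to B$ extends over $|P^+|$. This makes $P'$ a system, and extends $W\to B$ to $W^+=|P^+|\cup Z'$.

Let $W'=|P'|\cup Z'$, which maps to $W^+$ by the identity on $Z'$. Let $w^+\in H_4(W^+)$ be the image of $w$. By \eqref{top} and \eqref{parts}, the classes $[P]$ and $[P']$ have the same image in $H_4(W^+,Z')$, namely the image of $w^+$. So $[P']$ has zero boundary in $H_3(Z')$, and it lifts to some $w'\in H_4(W')$. After adding a class from $H_4(Z')$, we may assume that $w'$ maps to $w^+$, and hence to $\alpha$.
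\end{proof}

\section{From broken Lefschetz fibrations to small cycles}\label{sec:proof}

We now prove Theorem~\ref{obstruction}. Small cycles will come from the following observation.

\begin{lem}\label{syllable}
Suppose that a group $\pi$ has a presentation with at most $r$ generators and at most $r$ relators, each relator being a product of at most $r$ powers of generators. Then $|\omega|$ is bounded in terms of $r$ for all $\omega\in H_2(K(\pi,1))$.
\end{lem}

\begin{proof}
The class $\omega$ is represented by a sum of $2$--cells of the presentation complex in which each generator has even total exponent. Triangulate each of these cells as a polygon with one side for each power. For a generator $x$, the sides that are powers of $x$ have exponents adding up to some $2e$. Boundedly many triangles in the circle $x$ replace these sides by the single loop $x^{2e}$. One more triangle, with sides $x^e$, $x^e$ and $x^{2e}$, removes that loop mod $2$. The result is a cycle representing $\omega$.
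\end{proof}

Suppose that Theorem~\ref{obstruction} fails. Then there is a sequence of $4$--manifolds $X$, having fibrations with fixed $h\ge3$ and $m$, and classes $a\in H^1(X)$, such that $|\alpha\cap a^2|\to\infty$. Here $B=K(\pi_1X,1)$ and $\alpha=u_*[X]$, and we view $a$ as a class on $B$ and on any space mapping to it.

We suppress the index of the sequence. An object is \emph{bounded} if its size is bounded along the sequence, and \emph{constant} if its isomorphism type does not vary. The isomorphism type of a portion of a system forgets the map to $B$, except for which curves of its multicurves are null. We will pass to a subsequence finitely many times, so an object with finitely many possible types may be assumed constant.

A \emph{bounded abelian complex} is a space glued from products $\tau\times F_\tau$ as above, where $\tau$ runs over the cells of a bounded regular complex of any dimension, and each $F_\tau$ is a circle or a torus. The gluing maps need not be bounded.

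\begin{prop}\label{induction}
For each $\xi$ with $-1\le\xi\le3h-3$, after passing to a subsequence, there is a system $P$ with fibers of complexity at most $3h-3$, and a closing $Z$ for $\alpha$, such that:
\begin{enumerate}
\item[(a)] the base of $P$ has a bounded cell structure;
\item[(b)] there are disjoint annular subcomplexes with finite order monodromy, called \emph{necks}, in the interiors of the pieces of complexity greater than $\xi$, and the union of the closures of these pieces, minus the open necks, is constant;
\item[(c)] $Z$ contains a bounded abelian complex $J$ such that $H_1(Z\setminus J;\Z)$ is free, and $A(P)$, with the structure given by \textup{(a)}, is a subcomplex of $J$.
\end{enumerate}
\end{prop}

The proof is by downward induction on $\xi$, and takes up the next two subsections.

\subsection*{From the fibration to a system}
Blowing down changes neither $B$ nor $\alpha$, so we may assume that all vanishing cycles are essential in the fiber $\Sigma$. They are all null. The image of the fold circle, if there is one, is a wall labeled by its vanishing cycle. Since $h\ge3$, the fiber on the lower genus side is a part.

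Let $\nu$ be a fibered neighborhood of a Lefschetz fiber $F\simeq\Sigma/c$, and let $\widetilde F$ be the normalization of $F$. The retraction onto $F$ and the fibration give a map $\partial\nu\to F\times S^1$. Replace $\nu$ by the mapping cylinder of this map, with $\widetilde F\times D^2$ attached along $\widetilde F\times S^1\to F\times S^1$. This turns the critical value into a circular wall labeled by $c$. The new space maps to $\nu$, by the identity on $\partial\nu$ and by the projection to $F$ on $\widetilde F\times D^2$.

Doing this at every critical value gives a space $W$, with a fundamental class $w$ and a map to $X$ sending $w$ to $[X]$. Let $Z=J$ be the union of the products $T^2\times D^2$ coming from torus components of the surfaces $\widetilde F$. The rest of $W$ is a system with bounded base. This proves Proposition~\ref{induction} for $\xi=3h-3$, where (b) is vacuous.

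\subsection*{Lowering the complexity}
Assume the proposition for some $\xi\ge0$. If $\xi=0$, the remaining pieces have pairs of pants as fibers. Their bases are bounded, and the mapping class group of a pair of pants is finite. So there are finitely many possibilities for these pieces and their attachments, and the proposition holds for $-1$.

Now let $\xi\ge1$. We perform a cutting move on each of the boundedly many pieces $Q$ of complexity $\xi$.

\smallskip
\emph{The labels.} Let $U\subset Q$ be a regular neighborhood of the outer edges, or a small disk if $Q$ is closed. Let $Q_0$ be the closure of $Q\setminus U$. By (b), the bundle over $U$ is constant, together with the labels of the inner edges that enter $U$. So we can choose a constant labeling of the frontier of $U$ by short edges, which agrees with those labels at its endpoints. Along the inner edges we use their own labels, with one short edge centered at each corner. This divides $\partial Q_0$ into boundedly many short edges. Apply Proposition~\ref{label} to $Q_0$, and take a thin annulus around the core of each $V_j$ as a new neck.

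\smallskip
\emph{The cutting.} Call a cell of the labeled structure \emph{simple} if its labels are pairwise equal or disjoint. Subdivide each simple cell barycentrically, and place the label of each of its vertices over the closed star of that vertex in the cell. Let $R'$ be obtained by slightly thickening the union of these sets with $R$, away from $\partial Q^+$, so that its frontier is generic. Curves lying over the same point are disjoint, so $R'$ is a cutting.

The labeled structure is bounded, so the whole picture is carried by a bounded cell structure on $Q^+$. We use it in the interior of $Q$, and we use a bounded subdivision of the old cell structure everywhere else. The system $P'$ produced by the cutting move then satisfies (a).

\smallskip
\emph{Property} (b). Wherever $R'_q\neq\emptyset$, the new pieces have complexity less than $\xi$. The rest of $Q$ consists of what remains of $U$ and of the $V_j$, and one polygon for each cell that is not simple. The remainder of $U$ is constant, as is its attachment to the pieces of higher complexity. On either side of its neck, the remainder of $V_j$ has finitely many possible types, by Proposition~\ref{label}(ii). Each polygon, with its walls, is determined by boundedly many curves with bounded intersection numbers, so it has finitely many possible types too.

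If $\xi\ge2$, every edge is simple, and these regions are disjoint from each other. If $\xi=1$, they are glued along the edges that are not simple. Such an edge carries two adjacent vertices of the Farey graph, whose stabilizer in $\M(Y)$ is finite. So there are finitely many possible gluings, and (b) holds for $\xi-1$.

\smallskip
\emph{Property} (c). In the interior of $Q$, the old and new cell structures are each bounded, but they need not have a bounded common subdivision. To keep them apart, first attach $A(P)\times[0,1]$ to $Z$ along $A(P)\times\{0\}$. Give $A(P)\times\{1\}$ the new structure, and apply Lemma~\ref{move} there.

Over the interior of $Q$, the space $A(P)$ is the bundle of boundaries of the fibers, that is, an oriented circle bundle over a finite cover of the interior of $Q$. Choose one circle in each of its components. Enlarge $J$ by the following:
\begin{itemize}
\item $A(P)\times\{1\}$ and the two mapping cylinders of Lemma~\ref{move};
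\item the portion of $A(P)\times[0,1]$ that is not over the interior of $Q$;
\item the products of the chosen circles with $[0,1]$.
\end{itemize}
The result is a bounded abelian complex. Each new component of its complement is the product of an open interval with an oriented circle bundle over a non-compact surface. Such a bundle is trivial and has free first homology. This proves (c), and completes the proof of Proposition~\ref{induction}. \qed

\subsection*{From the last system to a small cycle}
Take $P$, $Z$, $J$, $W$ and $w$ from Proposition~\ref{induction} with $\xi=-1$. Let $K$ be the portion of $|P|$ outside the open necks. It is constant, and so is the map to it from the corresponding portion of $A(P)$.

Over a neck, $|P|$ is a product $M\times[0,1]$, where $M$ is the mapping torus of a periodic, orientation-preserving map of a surface with $\chi<0$. Thus $M$ is Seifert fibered, with oriented fibers and oriented base. Let $L_M\subset M$ consist of the exceptional fibers and one regular fiber. Then $M\setminus(L_M\cup\partial M)$ is the product of a circle and a non-compact surface. The copies of $M$ at the two ends of the neck are constant subspaces of $K$. The Seifert fibration of $M$ is unique up to isotopy, since its base orbifold is hyperbolic. Hence the components of $L_M$ give constant loops in $K$ at both ends.

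Let $J^*\subset W$ be the union of $K$, $J$, the mapping cylinder of $A(P)\to|P|$, and the sets $(L_M\cup\partial M)\times[0,1]$ for all necks. By (c) and the previous paragraph, $H_1(W\setminus J^*;\Z)$ is free. So on $W\setminus J^*$ the class $a$ has an integral lift, and $a^2=Sq^1a$ vanishes there. It follows that $a^2$ comes from $H^2(W,W\setminus J^*)$, and therefore $w\cap a^2$ comes from $H_2(J^*)$.

Up to homotopy, $J^*$ is obtained by gluing $J$ to $K$ along a constant subcomplex by a constant map, and then attaching boundedly many annuli along constant loops in $K$. Apply van Kampen's theorem. For $J$, use at most two generators for each fiber and one for each incidence of cells. Every element of a fiber group is a product of at most two powers of generators, so every relator is a product of boundedly many powers of generators. The complex $K$ and the gluings add boundedly many generators, and boundedly many relators of bounded length.

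Thus Lemma~\ref{syllable} applies, with bounded $r$, to the fundamental group of each of the boundedly many components of $J^*$. The map $J^*\to B$ factors through the classifying spaces of these groups, and $w\cap a^2$ maps to $\alpha\cap a^2$. So $|\alpha\cap a^2|$ is bounded along our subsequence. This contradiction proves Theorem~\ref{obstruction}. \qed

\section{Examples: from non-orientable $3$--manifolds to $4$--manifolds}\label{sec:examples}

The necks above were harmless because their Seifert manifolds have orientable bases. Our examples are built from a Seifert manifold whose base is not orientable.

\subsection*{The construction}
Let $S$ be the connected sum of four projective planes, and let $\varphi$ be a diffeomorphism of $S$ in a pseudo-Anosov class; see \cite{LS} for explicit ones. After an isotopy, $\varphi$ preserves each of two disjoint disks $D_+,D_-\subset S$. Let $N_n$ be the mapping torus of $\varphi^n$, and let $\Lambda=\det TN_n$ be its orientation line bundle. We define $X_n$ as the unit circle bundle of $\Lambda\oplus\R$ over $N_n$.

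The manifold $X_n$ is closed and aspherical. Its tangent bundle is the pullback of $TN_n\oplus\Lambda$, so it is orientable.

\subsection*{Small trisections}
Let $M$ be the unit circle bundle of $\det TS\oplus\R$ over $S$. The derivative of $\varphi$ gives a lift $\widehat\varphi\colon M\to M$ that preserves the $\R$--coordinate, and $X_n$ is the mapping torus of $\widehat\varphi^{\,n}$. The sign of the $\R$--coordinate divides $M$ into two interval bundles $M_+$ and $M_-$ over $S$. Set
\[ H_\pm=M_\pm|_{S\setminus\operatorname{Int}D_\pm}\ \cup\ M_\mp|_{D_\mp}. \]
The first set in this union is an orientable interval bundle over a surface with boundary and $\chi=-3$, so it is a handlebody of genus four. The second is a $1$--handle. Thus $M=H_+\cup H_-$ is a genus--$5$ Heegaard splitting, and $\widehat\varphi$ preserves both handlebodies.

Koenig \cite[Theorem 1]{Koenig} proved that a $3$--manifold bundle over $S^1$ whose monodromy preserves a genus--$p$ Heegaard splitting has a $(3p+1,p+1)$--trisection. So every $X_n$ has a $(16,6)$--trisection.

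\subsection*{Large simplified trisections}
Let $a\in H^1(X_n)$ be Poincar\'e dual to the section $N_n\subset X_n$ given by the vector $(0,1)$. The normal bundle of this section is $\Lambda$, so $a$ restricts to $w_1(N_n)$ on it. Therefore the projection $X_n\to N_n$ sends $[X_n]\cap a^2$ to
\[ \omega_n=[N_n]\cap w_1(N_n). \]
Since $X_n$ is aspherical, $\kappa(X_n)\ge|\omega_n|$. We estimate $|\omega_n|$ by the straightening method of Gromov and Thurston.

\begin{lem}\label{large}
There is $\varepsilon>0$ such that $|\omega_n|\ge\varepsilon n$ for all $n$.
\end{lem}

\begin{proof}
The orientation double cover of $N_1$ is hyperbolic by Thurston's theorem on pseudo-Anosov mapping tori \cite{Thurston}. Since $\pi_1N_1$ is torsion-free, Mostow rigidity shows that $N_1$ is homotopy equivalent to a closed hyperbolic $3$--manifold. The numbers $|\omega_n|$ are homotopy invariants, so we may assume that $N_1$ is hyperbolic. Its $n$--fold cyclic cover $N_n$ then gets the lifted metric.

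Take a cycle representing $\omega_n$ with $|\omega_n|$ triangles, and straighten it. This gives a cycle $z$ made of geodesic triangles, of total area at most $\pi|\omega_n|$. Every orientation-reversing loop in $N_n$ has odd intersection number with $z$.

An orientation-reversing loop in the fiber $S$ gives a smooth loop $\lambda$ in $N_1$, all of whose $n$ lifts to $N_n$ are closed. Choose a smooth family of loops $\lambda_x$ homotopic to $\lambda$, with $x$ in a closed Euclidean ball $\Delta$, such that $x\mapsto\lambda_x(t)$ is a submersion for every $t$. For instance, embed $N_1$ in a Euclidean space, translate $\lambda$ by small vectors, and project back to $N_1$. By the coarea formula there is a constant $C$ such that
\[ \int_\Delta\#\{(t,y)\in S^1\times T:\lambda_x(t)=f(y)\}\,dx\le C\cdot\operatorname{area}(T) \]
for every isometrically immersed compact surface $f\colon T\to N_1$.

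Apply this to the projections of the non-degenerate triangles of $z$. For almost every $x$, each of the $n$ lifts of $\lambda_x$ meets one of these triangles. Summing over the triangles gives $n\operatorname{vol}(\Delta)\le C\pi|\omega_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Each $X_n$ has a $(16,6)$--trisection. By Lemma~\ref{large} and Theorem~\ref{obstruction},
\[ \varepsilon n\le\kappa(X_n)\le\Phi\bigl(6\,g_s(X_n)+11\bigr), \]
so $g_s(X_n)\to\infty$. For $g\ge16$, the connected sum of $X_n$ with $g-16$ copies of $\CP$ has a $(g,6)$--trisection and the same value of $\kappa$ as $X_n$. The same argument applies to it.
\end{proof}

\subsection*{Further consequences}
Baykur and Saeki \cite{BS} construct a simplified trisection of genus $3p+1$ on a $3$--manifold bundle over $S^1$ when the monodromy preserves a Morse function, with distinct critical values, associated to a genus--$p$ Heegaard splitting. The manifolds $X_n$ show that preserving only the splitting is not enough, even if $3p+1$ is replaced by any other function of $p$.

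Their construction does apply to the double cover $S^1\times\widetilde N_n$ of $X_n$, where $\widetilde N_n$ is the orientation cover of $N_n$. This $3$--manifold fibers with genus--$3$ fibers, so it has a genus--$7$ Heegaard splitting, and $g_s(S^1\times\widetilde N_n)\le22$. Hence the simplified trisection genus of a $4$--manifold is not bounded in terms of that of a double cover either.

Our proof gives no explicit function $\Phi$, and we have no reason to think that $16$ is optimal. The invariant $\kappa$ also vanishes when the fundamental group is trivial. This leaves two problems:

\begin{question}
What is the smallest trisection genus of a $4$--manifold $X$ with $g(X)<g_s(X)$? Can such an $X$ be simply connected?
\end{question}

\end{document}
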